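\documentclass{article}
\usepackage[a4paper, total={5.5in, 8in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\qo}{\mathbb{Q}}
\newcommand{\ro}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cof}

\title{A Model of the Ultrapower Axiom with a Nonmeasurable Isolated Cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a model of the Ultrapower Axiom with a measurable cardinal $\kappa$ and a weakly inaccessible cardinal $\lambda<2^{\kappa^+}$ above it, such that $\lambda$ carries a uniform $\sigma$-complete ultrafilter and no cardinal strictly between $\kappa$ and $\lambda$ does. This refutes Goldberg's conjecture that under the Ultrapower Axiom every isolated cardinal is measurable. The same model shows that the Ultrapower Axiom does not imply that irreducible ultrafilters are Dodd sound up to isomorphism. The construction is based on a self-similar forcing, whose generic filter is shifted to its own image by a lifted embedding.
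\end{abstract}

\section{Introduction}

A cardinal is \emph{Fr\'echet} if it carries a uniform $\sigma$-complete ultrafilter. Large cardinals give rise to Fr\'echet cardinals in two basic ways.
\begin{enumerate}
\item Every measurable cardinal is Fr\'echet.
\item Every regular cardinal above a strongly compact cardinal is Fr\'echet.
\end{enumerate}
Sums of the corresponding ultrafilters provide further examples, at limits of Fr\'echet cardinals.

Structural assumptions on ultrafilters come close to showing that there are no other sources. The Ultrapower Axiom (UA) says that any two ultrapower embeddings $j_0:V\to M_0$ and $j_1:V\to M_1$ by $\sigma$-complete ultrafilters have a \emph{comparison}: internal ultrapower embeddings $k_0:M_0\to N$ and $k_1:M_1\to N$ with $k_0\circ j_0=k_1\circ j_1$. Goldberg's analysis of strong compactness under UA rests on a study of the least Fr\'echet cardinal above a given cardinal $\gamma$ (\cite{Frechet}, \cite[Chapter 7]{UA}). Either it is $\gamma^+$, and then it is accounted for by supercompactness, or it is \emph{isolated}, meaning that it is a Fr\'echet limit cardinal which is not a limit of Fr\'echet cardinals.

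Goldberg conjectured that under UA every isolated cardinal is measurable. Using Silver's theorem on indecomposable ultrafilters \cite{Silver}, he proved this for isolated cardinals which are strong limits (see \cite[Sections 7.4 and 7.5]{UA}). The possibility of a nonmeasurable isolated cardinal remained as an exceptional case throughout the theory.

The conjecture is therefore a question about how much UA can say where the GCH fails. UA implies the GCH above a supercompact cardinal \cite{GCH}. Ben-Neria and Kaplan \cite{BNK} showed that it does not imply the GCH at a measurable cardinal, and Kaplan \cite{Kaplan} later found forcings that preserve UA together with a strong cardinal. In these extensions the ultrafilters are arranged as they are in a canonical inner model. For instance, in \cite{BNK} they are the finite powers of a single normal measure. Our main result shows that a failure of the GCH can change the structure of ultrafilters itself, while UA continues to hold.

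\begin{theorem}\label{Thm:Main}
If it is consistent that there is a $(\kappa+2)$-strong cardinal $\kappa$ with a measurable cardinal above it, then it is consistent that UA holds and there are cardinals $\kappa<\lambda$ such that
\begin{enumerate}
\item $\kappa$ is measurable and $2^\kappa=\kappa^+$;
\item $\lambda$ is weakly inaccessible and $\lambda<2^{\kappa^+}$;
\item $\lambda$ carries a uniform $\kappa$-complete ultrafilter $K$, and no cardinal in $(\kappa,\lambda)$ is Fr\'echet;
\item $K$ is irreducible, its ultrapower is not closed under $\kappa^+$-sequences, and it is not isomorphic to a Dodd sound ultrafilter.
\end{enumerate}
In particular, $\lambda$ is isolated and not measurable.
\end{theorem}

Here $K$ is \emph{irreducible} if $D\cong K$ whenever $D$ is nonprincipal and $j_K=k\circ j_D$ for an internal ultrapower embedding $k$ of $M_D$. An ultrafilter $D$ on an ordinal $\delta$ is \emph{Dodd sound} if the map $Z\mapsto j_D(Z)\cap[\mathrm{id}]_D$, for $Z\subseteq\delta$, belongs to $M_D$. Dodd soundness is the ultrafilter form of the initial segment condition. It holds for the irreducible ultrafilters of extender models \cite{Schlutzenberg}, and it has been used as a hypothesis in addition to UA \cite{BG}. By clause 4, it is not a consequence of UA.

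Let us describe the construction. The ground model has a $(\kappa,\kappa^{++})$-extender $E$ and a normal measure $U$ on $\lambda$. The embedding $j_E$ is not an ultrapower by an ultrafilter, but its target contains every $\sigma$-complete ultrafilter on $\kappa$. We add $\lambda^+$ subsets to $\kappa^+$, so that $j_U$ cannot be lifted, but $j_E\circ j_U$ has a lift which is generated by the single point $\lambda$. This lift is $j_K$. There are two difficulties.

The first is the existence of the lift. Forcing the missing part of the generic, as in Woodin's argument for violating the GCH at a measurable cardinal (see \cite{Cummings}), creates a new generic object through which the embedding must be lifted again. We therefore force along all finite iterates of the embedding at once, and prove by a diagonal argument that the shift of the generic filter is generic.

The second is that UA fails if there are unintended lifts. Friedman and Magidor \cite{FM}, and Ben-Neria and Kaplan \cite{BNK}, exclude such lifts by having the generic code itself into stationary sets. Our device is closer to Stewart's forcing for a Kurepa tree (see \cite{Jech}). The generic functions are the only branches through a generic sequence of small lists, and this remains true for external branches through the images of the lists. Relations among the branches then determine their indices. Lifting a composition of an extender and a measure to obtain a uniform ultrafilter on a weakly inaccessible cardinal, with no control of the other ultrafilters, is in the spirit of work of Gitik \cite{Gitik}.

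Following the format of \cite{BNK}, Section \ref{Sec:Blueprint} lists properties of a poset that suffice for the theorem. Section \ref{Sec:Ground} studies the maps between finite iterates of the ground model, and Section \ref{Sec:Realizing} constructs the poset. We do not claim that the large cardinal hypothesis is optimal. The construction also leaves open whether UA implies $2^\kappa=\kappa^+$ when $\kappa$ is $\kappa^+$-supercompact.

\medskip\noindent
We write $q\geq p$ when the condition $q$ extends $p$. A poset is $\kappa^+$-closed if increasing sequences of length at most $\kappa$ have upper bounds. An embedding is \emph{internal} if it is definable over its domain from parameters. A \emph{lift} of an embedding of $V$ is an extension of it to an internal elementary embedding of $V[G]$. Embeddings are applied to definable classes in the usual way.

\section{A Blueprint for an Isolated Cardinal}\label{Sec:Blueprint}

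\subsection{The Ground Model}

Throughout the paper, $V$ is the minimal model constructed from a coherent sequence of nonoverlapping extenders in which there is a $(\kappa+2)$-strong cardinal $\kappa$ with a measurable cardinal $\lambda$ above it. We use only the following standard properties of $V$; see \cite{Mitchell} and \cite[Chapter 8]{Zeman}. All extenders mentioned are total.

\begin{fact}\label{Fact:Ground}${}$
\begin{enumerate}[label=K\arabic*.]
\item GCH holds. Every extender on the sequence has critical point at most $\kappa$, except for one normal measure $U$ on $\lambda$.
\item If $F$ is on the sequence and has critical point $\delta\leq\kappa$, then its generators are below $(\delta^{++})^{M_F}$. There is a last extender $E$ with critical point $\kappa$. The model $M_E$ is closed under $\kappa$-sequences and computes $\kappa^{++}$ correctly. Every other $F$ with critical point $\kappa$ satisfies $j_F(\kappa)<\kappa^{++}$.
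\item If $F$ precedes $F'$ on the sequence, then $F$ is on the sequence of $M_{F'}$.
\item Let $V[G]$ be a $\sigma$-closed forcing extension, and let $i$ be the ultrapower embedding of $V[G]$ by a $\sigma$-complete ultrafilter. Then $i\uhr V$ is a finite iteration by extenders from the sequence and its images, with increasing critical points.
\end{enumerate}
\end{fact}

Property K4 is the theorem that embeddings of the core model are iteration maps (\cite{Zeman}, \cite{Schindler}), in the form used in \cite{BNK}. The iteration is finite because its last model is closed under $\omega$-sequences.

\begin{definition}
A \emph{short iteration} is a finite, possibly empty, iteration $e:V\to M_e$ as in K4, in which every critical point is at most the current image of $\kappa$. For a step $s$ of $e$, let $e^{<s}$ be the composition of the earlier steps. We call $s$ an \emph{$E$-step} if it uses the extender $e^{<s}(E)$.
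\end{definition}

Every element of $M_e$ has the form $e(f)(x)$ with $f:\kappa\to V$ and $x<e(\kappa)$. Hence $e$ is continuous at $\kappa^+$ and $\kappa^{++}$, and it fixes $\lambda$ and $\lambda^+$. By K2, each step fixes the generators of all earlier steps.

Let $u=j_U$, and let $u_m=u\circ\dots\circ u:V\to P_m$ be the $m$-th iterated ultrapower by $U$. The model $P_m$ contains $V_\lambda$ and is closed under $\lambda$-sequences. So $e\uhr P_m$ is the iteration of $P_m$ by the same extenders, and $u_m\circ e=e\circ u_m$. The iterations in K4 are exactly the maps $e(u_m)\circ e=e\circ u_m$, with $e$ short. We set
\[ j=j_E\circ u. \]

\subsection{The Blueprint}

Let $G$ be generic for a $\kappa^+$-closed poset. If $F$ is on the sequence and has critical point at most $\kappa$, then every dense open set in $M_F$ contains the image of a dense open set in $V$. So $j_F[G]$ generates a generic filter, and $j_F$ has a unique lift $j_F^*$.

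Suppose that we are also given a lift $j^*$ of $j$. For a short iteration $e$ and a set $w$ of its $E$-steps, we define a lift $e^*_w$ of $e\circ u_{|w|}$ by following $e$ and using $j^*$ at the steps in $w$. Precisely, let $e=j_F\circ\bar e$ have last step $s$, and let $k=\bar e^*_{w\setminus\{s\}}:V[G]\to N$. Then
\[
e^*_w=\begin{cases}k(j^*)\circ k&\text{if } s\in w,\\ (j^*_F)^N\circ k&\text{if } s\notin w.\end{cases}
\]
The ground of $N$ has the form $\bar e(P_m)$. It has the same $V_\lambda$ as $M_{\bar e}$ and is closed under $\lambda$-sequences in $M_{\bar e}$. So $(j_F^*)^N$ is defined and agrees with $j_F$ on this ground.

\begin{definition}[Isolation blueprint]\label{Def:Blueprint}
A poset $\ro\in V$ satisfies the \emph{isolation blueprint} if the following hold for every generic $G\subseteq\ro$.
\begin{enumerate}[label=B\arabic*.]
\item $\ro$ is $\kappa^+$-closed and $\kappa^{+3}$-c.c., and $2^{\kappa^+}>\lambda$ in $V[G]$.
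\item $j$ has a lift $j^*$ such that every element of its target has the form $j^*(f)(\lambda)$.
\item For every short iteration $e$ and $m<\omega$, every lift of $e\circ u_m$ is $e^*_w$ for some set $w$ of $m$ many $E$-steps of $e$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{Thm:Blueprint}
If $\ro$ satisfies the isolation blueprint and $G\subseteq\ro$ is generic, then $V[G]$ satisfies UA and clauses 1--4 of Theorem \ref{Thm:Main}.
\end{theorem}

We divide the proof into three lemmas. By B2, $j^*$ is the ultrapower embedding of
\[ K=\{Z\subseteq\lambda\mid\lambda\in j^*(Z)\}. \]
Say that an extender $F$ on the sequence, with critical point $\delta\leq\kappa$, is \emph{finitely generated} if $j_F$ is the ultrapower by an ultrafilter $D_F$ on $\delta$ derived from $F$. This depends only on $F$ and $\mathcal P(\delta)$. In this case $D_F$ remains an ultrafilter in $V[G]$, and $j_F^*$ is its ultrapower embedding. The extender $E$ is not finitely generated, since $j_E(\kappa)>\kappa^{++}$. An embedding of $V[G]$ is \emph{basic} if it is $j^*$, or $j^*_F$ for a finitely generated $F$.

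\begin{lemma}\label{Lem:Factor}
Every ultrapower embedding of $V[G]$ by a $\sigma$-complete ultrafilter is a finite composition of embeddings, each of which is basic in its domain.
\end{lemma}
\begin{proof}
By K4 and B3 the embedding is some $e_w^*$. So it is a finite composition of internal embeddings, each of the form $j^*$ or $j_F^*$ in its domain. Write it as $k\circ h$, where $h:V[G]\to N$ is the first factor, and let $b=[\mathrm{id}]$.

For $y\in N$ there is $f\in V[G]$ with $k(y)=k(h(f))(b)$. This equation defines $y$ in $N$ from $h(f)$, $b$, and the parameter defining $k$. Hence $N$ is generated over $\ran h$ by a single element. If $h=j_F^*$ has critical point $\delta$, this element can be taken to be an ordinal $a<j_F(\delta)$. Every ordinal then has the form $h(f)(a)$ with $f:\delta\to\mathrm{Ord}$, and such functions belong to $V$. So $F$ is finitely generated. Finally, the target of $k$ is generated over $\ran k$ by $b$, and we repeat the argument in $N$.
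\end{proof}

\begin{lemma}
UA holds in $V[G]$.
\end{lemma}
\begin{proof}
Order the basic embeddings by the position of their extenders, with $j^*$ last. Suppose that $h=j^*_F$ precedes $h':V[G]\to N$, and let $\delta$ be the critical point of $F$. By K3, $F$ is on the sequence of the ground of $N$. Also $N$ is closed under $\delta$-sequences, being an ultrapower by a $\delta$-complete ultrafilter. Hence $h\uhr N$ is the ultrapower of $N$ by $D_F$, and it is basic in $N$. The embedding $h(h')$ is basic in the target of $h$, and
\[ h(h')\circ h=(h\uhr N)\circ h'. \]
So any two basic embeddings have a comparison by embeddings that are basic or the identity. By elementarity this is true in every iterate of $V[G]$. Given two finite compositions of basic embeddings, we fill in the rectangle that they span one square at a time. A finite composition of internal ultrapowers is an internal ultrapower, so Lemma \ref{Lem:Factor} gives UA.
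\end{proof}

\begin{lemma}
Clauses 1--4 of Theorem \ref{Thm:Main} hold in $V[G]$.
\end{lemma}
\begin{proof}
Clauses 1 and 2 follow from B1. The ultrafilter $K$ is uniform because $\lambda$ is regular and $\sup j[\lambda]=\lambda$. Let $D$ be a $\sigma$-complete ultrafilter on $\gamma<\lambda$, with $j_D\uhr V=e\circ u_m$. Then $[\mathrm{id}]_D<e(\gamma)$, so $[\mathrm{id}]_D\in e(\ran f)=j_D(\ran f)$ for some $f:\kappa\to\gamma$ in $V$. Thus $D$ contains a set of size at most $\kappa$. This proves clause 3.

Suppose that $j^*=k\circ j_D$, with $k$ internal and $D$ nonprincipal. Write $j_D=k'\circ h$, with $h$ basic and $k'$ internal. If $h=j^*_F$, then $D_F$ belongs to $M_K$, which is contained in the ultrapower by $D_F$. This is impossible, so $h=j^*$. Then $k\circ k'$ is an internal elementary embedding of $M_K$ into itself, and it is the identity by Kunen's inconsistency theorem. Hence $j_D=j^*$, and $K$ is irreducible.

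The map $j\uhr\kappa^+$ is cofinal in $j(\kappa^+)$, which is a regular cardinal of $M_K$ above $\kappa^+$. So $j\uhr\kappa^+\notin M_K$. If $D\cong K$ is an ultrafilter on an ordinal, then $[\mathrm{id}]_D\geq\lambda>j(\kappa^+)$ by the uniformity of $K$. Dodd soundness of $D$ would therefore put $j\uhr\kappa^+$ in $M_K$.
\end{proof}

This concludes the proof of Theorem \ref{Thm:Blueprint}.

\section{Seeds and Faces in the Ground Model}\label{Sec:Ground}

\subsection{Seeds}

A \emph{seed} is an ordinal $a\in[\kappa^+,\kappa^{++})$. Let $E_a=\{Z\subseteq\kappa\mid a\in j_E(Z)\}$. The hull $\{j_E(f)(a)\mid f:\kappa\to V\}$ contains $\kappa$, which is definable from $a$. So it contains every subset of $\kappa$, and a surjection of $\kappa^+$ onto $a$. Therefore it contains every ordinal $\leq a$. These hulls increase with $a$, and their union is $M_E$.

For a set $w$ of $E$-steps of a short iteration $e$, let
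\[ \vec a_w=\la e^{<s}(a)\mid s\in w\ra . \]
Let $e_d=j_E\circ\dots\circ j_E:V\to M_d$ be the short iteration consisting of $d$ many $E$-steps, and let $\vec a_d=\la e_k(a)\mid k<d\ra$. Each $M_d$ is closed under $\kappa$-sequences.

\begin{lemma}\label{Lem:Seeds}${}$
\begin{enumerate}
\item Each element of $M_d$ has the form $e_d(f)(\vec a_d)$ for all sufficiently large seeds $a$.
\item If $w$ is a set of $d$ many $E$-steps of $e$, then $\{Z\subseteq\kappa^d\mid\vec a_w\in e(Z)\}$ is the Fubini power $E_a^d$. Moreover,
\[ \eps_w\bigl(e_d(f)(\vec a_d)\bigr)=e(f)(\vec a_w) \]
defines an elementary embedding $\eps_w:M_d\to M_e$ with $\eps_w\circ e_d=e$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. An element of $M_{d+1}=j_E(M_d)$ has the form $j_E(g)(a)$ with $g:\kappa\to M_d$. We may increase $a$ without enlarging $\ran g$. By induction and the regularity of $\kappa^{++}$, we may therefore assume that every value of $g$ is represented at $\vec a_d$. Now use $\vec a_{d+1}=\la a\ra^\frown j_E(\vec a_d)$.

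2. We argue by induction on the length of $e$. A last step outside $w$ fixes $\vec a_w$. If the last step is in $w$, then $e=\bar e\circ j_E$, and for $x\in\bar e(\kappa)^{d-1}$,
\[ (x,\bar e(a))\in e(Z)\iff x\in\bar e\bigl(\{y\mid Z_y\in E_a\}\bigr). \]
This proves the first assertion. If $a=j_E(h)(a')$, then $e^{<s}(a)=e(h)(e^{<s}(a'))$ for every $E$-step $s$. So the definition of $\eps_w$ does not depend on the seed, and elementarity follows from \L o\'s's theorem.
\end{proof}

We will often use the following covering property. If $S\in M_d$, $S\subseteq e_d(T)$ and $|S|^{M_d}\leq e_d(\kappa)$, then $S\subseteq e_d(Y)$ for some $Y\subseteq T$ of size at most $\kappa$. Indeed, take the union of the values of a function representing $S$.

The next lemma says that a large seed can be copied into an iterate only at an $E$-step.

\begin{lemma}\label{Lem:Realization}
Let $e$ be a short iteration. For all sufficiently large seeds $a$, the following holds for every $d$. If $x\in e(\kappa)^d$ and $x\in e(Z)$ for all $Z\in E_a^d$, then $x=\vec a_w$ for some set $w$ of $d$ many $E$-steps of $e$.
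\end{lemma}
\begin{proof}
The coordinates of $x$ are strictly increasing, and each projection of $E_a^d$ is $E_a$. So it suffices to treat $d=1$. Let $M$ be the ultrapower by $E_a$. In $M$ we have $[\mathrm{id}]=a<(\kappa^{++})^M$. Let $k:M\to M_e$ be the factor map with $k(a)=x$, and let $\alpha=k(\kappa)<e(\kappa)$. Then $\alpha$ is closed under $e(f)$ for every $f:\kappa\to\kappa$.

Write $e=e'\circ\bar e$, where $\bar e$ consists of the steps with critical points below $\alpha$. As $\alpha$ is a limit cardinal of $M_e$, the generators of $\bar e$ are below $\alpha$. So every $\gamma<\bar e(\kappa)$ is $\bar e(f)(y)$ for some $f:\kappa\to\kappa$ and $y<\alpha$, and
\[ \gamma\leq e'(\gamma)=e(f)(y)<\alpha. \]
Thus $\bar e(\kappa)\leq\alpha<e(\kappa)$. It follows that $e'$ has a first step $s$, whose critical point is $\alpha=\bar e(\kappa)$.

For $Z\subseteq\kappa$ we have $k(Z)=e(Z)\cap\alpha=\bar e(Z)$. So $k$ and $\bar e$ agree on $H_{\kappa^+}$. Also
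\[ k(\kappa^+)=(\alpha^+)^{M_e}=\bar e(\kappa^+)=\sup\bar e[\kappa^+]. \]
Hence $k(C)=\bar e(C)$ for every $C\subseteq\kappa^+$ in $M$. Taking $C$ to code $a$, we get $x=\bar e(a)$.

Finally, $x<(\alpha^{++})^{M_e}$. If $s$ is not an $E$-step, then K2 gives
\[ (\alpha^{++})^{M_e}<\bar e(\kappa^{++})=\sup\bar e[\kappa^{++}]. \]
So each of the finitely many steps that are not $E$-steps is excluded once $a$ is large.
\end{proof}

\subsection{Faces}

A \emph{face} is a strictly increasing map $t:c\to d$, where $c\leq d<\omega$. Let $\eps_t:M_c\to M_d$ be the map of Lemma \ref{Lem:Seeds} for the steps of $e_d$ in $\ran t$. With $\lambda_k=u_k(\lambda)$, let $\varphi_t:P_c\to P_d$ be the elementary embedding
\[ \varphi_t\bigl(u_c(f)(\lambda_0,\dots,\lambda_{c-1})\bigr)=u_d(f)(\lambda_{t(0)},\dots,\lambda_{t(c-1)}). \]
For example, $u_m\uhr P_d$ is $\varphi_t$ for the face $t(k)=m+k$.

Let $X_d=u_d(\lambda^+)$, and call its elements \emph{indices}. By Kunen's analysis of iterated ultrapowers \cite{Kunen}, for each $\xi\in X_d$ there is a face $t:c\to d$ with smallest range such that $\xi\in\varphi_t[X_c]$. We call this range the \emph{support} of $\xi$. Let $I_d$ be the set of indices with support $d$, which we call \emph{full}. The sets $\varphi_t[I_c]$, for faces $t:c\to d$, partition $X_d$.

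The map $\varphi_t$ fixes $V_\lambda$ pointwise, so it commutes with every short iteration $e$. Thus, for $f:\kappa\to P_c$ and $x<e(\kappa)$,
\[ \varphi_t\bigl(e(f)(x)\bigr)=e(\varphi_t\circ f)(x). \]
This has three consequences. First, $e(\varphi_t)$ is the restriction of $\varphi_t$ to $e(P_c)$. Second, $e$ fixes $X_d$, $I_d$, $\lambda_k$, and $\varphi_t[X_c]$. Third, the maps $\eps_w$ commute with the maps $\varphi_t$. In particular, the elementary embeddings
\[ \pi_t=\varphi_t\circ\eps_t:e_c(P_c)\to e_d(P_d) \]
satisfy $\pi_t\circ\pi_{t'}=\pi_{t\circ t'}$.

For a face $t:c\to d$, define $t^+:c+1\to d+1$ by $t^+(0)=0$ and $t^+(k+1)=t(k)+1$. By evaluating on the generators, we obtain
\begin{equation}\label{Eq:Faces}
u(\pi_t)=\varphi_{t^+}\circ\eps_t,\qquad j(\pi_t)=\pi_{t^+},\qquad \pi_{k\mapsto k+1}=j\uhr e_d(P_d).
\end{equation}

\subsection{Labels}

Let $\xi^0,\xi^1$ be the coordinates of an ordinal $\xi$ under G\"odel pairing. Fix a well-order $\lhd$ of $H_{\lambda^+}$ of order type $\lambda^+$, and let $\mathfrak A=(H_{\lambda^+},\in,\lhd)$. The \emph{label} $\tau(\xi)\subseteq\omega$ of $\xi<\lambda^+$ is its first-order type in $\mathfrak A$. Let $\tau_d=u_d(\tau)$. The maps $\varphi_t$ preserve coordinates and labels, and we need a converse.

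\begin{lemma}\label{Lem:Labels}
Let $e$ be a short iteration, and let $\sigma:X_{m+d}\to X_{n+d}$ be a map in a generic extension of $V$ such that
\begin{enumerate}
\item $\sigma(\xi^0)=\sigma(\xi)^0$ and $\sigma(\xi^1)=\sigma(\xi)^1$ for all $\xi$;
\item $e(\tau_{n+d})(\sigma(\xi))=e(\tau_{m+d})(\xi)$ for all $\xi$;
\item $\sigma(u_m(\xi))=u_n(\xi)$ for all $\xi\in X_d$.
\end{enumerate}
Then $\sigma=\varphi_t\uhr X_{m+d}$ for a face $t:m+d\to n+d$ with $t(m+k)=n+k$ for all $k<d$.
\end{lemma}
\begin{proof}
Let $\mathfrak B=e(\mathfrak A)$. By 1, $\sigma$ preserves pairing. So by 2 it preserves the types of finite tuples of ordinals. Every element of $\mathfrak A$ is definable from an ordinal, so $\sigma$ extends to an elementary embedding of $u_{m+d}(\mathfrak B)$ into $u_{n+d}(\mathfrak B)$. By 3, $\sigma\circ u_{m+d}=u_{n+d}$ on $\mathfrak B$.

The map $u_l\uhr M_e$ is the $l$-th iterated ultrapower of $M_e$ by the normal measure $e(U)$. So the ordinals that lie in $u_l(C)$ for every club $C\subseteq\lambda$ of $M_e$ are exactly $\lambda_0,\dots,\lambda_{l-1}$. Hence $\sigma(\lambda_k)=\lambda_{t(k)}$ for some face $t$. Every $\xi\in X_{m+d}$ is $u_{m+d}(f)(\lambda_0,\dots,\lambda_{m+d-1})$ for some $f\in\mathfrak B$, so $\sigma(\xi)=\varphi_t(\xi)$. Applying 3 to $\lambda_k$ for $k<d$ gives $t(m+k)=n+k$.
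\end{proof}

\section{Realizing the Isolation Blueprint}\label{Sec:Realizing}

We define the poset and verify B1 in subsection \ref{Sub:Poset}. Property B2 is proved in subsection \ref{Sub:Shift}, and B3 in subsections \ref{Sub:Threads} and \ref{Sub:Lifts}.

\subsection{The Poset}\label{Sub:Poset}

A \emph{family} is a function $b$ that assigns sequences of a common length to a set of indices closed under taking coordinates. The \emph{record} of $\xi$ in $b$ is the quadruple consisting of the label of $\xi$ and the sequences $b(\xi)$, $b(\xi^0)$, $b(\xi^1)$. To restrict a record to $\delta$ is to restrict its three sequences. A sequence is \emph{active at $\delta$} if it has nonzero values cofinally in $\delta$.

\begin{definition}\label{Def:Q}
A condition in $\qo$ is a triple $(\delta,A,b)$ such that
\begin{enumerate}
\item $\delta<\kappa^+$ and $A:\delta+1\to H_{\kappa^+}$;
\item $b$ is a family of functions from $\delta$ to $\kappa$, whose domain is a subset of $\lambda^+$ of size at most $\kappa$;
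\item if $\gamma\leq\delta$ has cofinality $\omega$ and $b(\xi)$ is active at $\gamma$, then the record of $\xi$ restricted to $\gamma$ belongs to $A(\gamma)$.
\end{enumerate}
We call $\delta$ the \emph{height} and $A$ the \emph{ledger}. A condition is extended by end-extending its ledger and its sequences, and by enlarging the domain of its family.
\end{definition}

Requirement 3 never prevents us from padding a sequence with zeros. The poset $\qo_d=u_d(\qo)$ has the same definition, with indices $X_d$ and labels $\tau_d$. To restrict a condition to a set of indices is to restrict its family, keeping its height and ledger.

\begin{definition}\label{Def:R}
A condition in $\ro$ is a sequence $p=\la p_d\mid d<\omega\ra$ such that $p_d\in e_d(\qo_d)$ for all $d$, and
\[ p_d\uhr\varphi_t[X_c]=\pi_t(p_c)\quad\text{for every face } t:c\to d. \]
The order is coordinatewise. The height and ledger of $p$ are those of $p_0$.
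\end{definition}

\begin{remark}\label{Rmk:Full}
If $p$ has height $\delta$ and ledger $A$, then $p_d$ has height $e_d(\delta)$ and ledger $e_d(A)$. So $p$ is determined by $\delta$, $A$, and its \emph{full parts}, which are the restrictions of the families of the $p_d$ to $I_d$. Conversely, suppose that $\delta$, $A$ and full parts $b_d\in M_d$ are given. Let the family of $p_d$ be the union of the functions $\pi_t(b_c)$, over all faces $t:c\to d$. The equations of Definition \ref{Def:R} then hold. By induction on $d$ and the elementarity of the maps $\pi_t$, the requirements of Definition \ref{Def:Q} need only be checked at full indices.
\end{remark}

\begin{lemma}\label{Lem:Closure}
$\ro$ is $\kappa^+$-closed. Moreover, suppose that an increasing sequence has limit length below $\kappa$ and strictly increasing heights, with supremum $\delta$. Then its coordinatewise union becomes a condition when $A(\delta)$ is set to be any sufficiently large set in $H_{\kappa^+}$.
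\end{lemma}
\begin{proof}
Let the heights be $\delta_i$, with supremum $\delta$. Take the union of the ledgers. For each $d$ take the union of the full parts, which belongs to $M_d$, and pad it with zeros to length $e_d(\delta)$. Define the rest by Remark \ref{Rmk:Full}.

Requirement 3 is inherited at points $\gamma\leq e_d(\delta_i)$, and it is vacuous above $\sup_i e_d(\delta_i)$. The supremum itself needs attention only if $\delta$ is not attained and $\cf(\delta)=\omega$, in which case it equals $e_d(\delta)$. The records at depth $d$ are then covered by $e_d(Y_d)$ for some $Y_d\in H_{\kappa^+}$, and any $A(\delta)\supseteq\bigcup_dY_d$ will do. If the length is below $\kappa$, there is no padding and the maps $\pi_t$ commute with the union. This gives the second assertion.
\end{proof}

Call $p$ \emph{normal} if there are sets $y_d\subseteq X_d$ of size at most $\kappa$ such that the family of $p_d$ has domain $e_d(y_d)$ for every $d$. The normal conditions are dense, and the sets $y_d$ can be made to include any given sets of size $\kappa$. To see this, cover the domains by sets $e_d(y_d)$, close $\la y_d\mid d<\omega\ra$ under coordinates, the maps $\varphi_t$ and their inverses, and give every new index the zero sequence.

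Fix an absolutely definable injective coding of finite tuples of ordinals by nonzero ordinals, under which infinite cardinals are closed.

\begin{definition}
Let $p$ be normal of height $\delta$, and let $a$ be a seed. Choose injections $\iota_d:y_d\to\kappa$. The \emph{marking} of $p$ by $a$ is the extension of height $\delta+1$ in which each full index $\xi\in e_d(y_d)$ receives the code of $\vec a_d{}^\frown\la e_d(\iota_d)(\xi)\ra$ as its value at $e_d(\delta)$. The new ledger entry is $\emptyset$.
\end{definition}

Let $G\subseteq\ro$ be generic, and let $A_G$ be the union of its ledgers. For a short iteration $e$ and a set $w$ of $m$ many $E$-steps of $e$, let $B(e,w)$ be the union of the families of the conditions $\eps_w(p_m)\in e(\qo_m)$, for $p\in G$. Its records are formed with the labels $e(\tau_m)$. Every index lies in $e(y)$ for some set $y$ of size $\kappa$, and $e$ is continuous at $\kappa^+$. So $B(e,w)$ assigns to every $\xi\in X_m$ a sequence of length $e(\kappa^+)$. By marking, each of these sequences is active at $e(\kappa^+)$.

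When $w$ is the set $v$ of all $E$-steps of $e$, we write $B(e)$. We set $B_d=B(e_d)$. Let $n=|v|$, and let the face $t:m\to n$ list the positions of $w$ in $v$. Since $\eps_v\circ\eps_t=\eps_w$, we have
\begin{equation}\label{Eq:Restrict}
\eps_v(p_n)\uhr\varphi_t[X_m]=\varphi_t(\eps_w(p_m)),\qquad B(e,w)(\xi)=B(e)(\varphi_t(\xi)).
\end{equation}
If $p$ is a marking by $a$ and $\xi\in I_m\cap e(y_m)$, then the last value of $\varphi_t(\xi)$ in $\eps_v(p_n)$ codes $\vec a_w{}^\frown\la e(\iota_m)(\xi)\ra$. So distinct indices receive distinct marks. In particular, $B(e)$ is injective.

\begin{lemma}\label{Lem:B1}
$\ro$ satisfies B1.
\end{lemma}
\begin{proof}
Consider $\kappa^{+3}$ many normal conditions. By GCH we may assume that they have the same height and ledger, and that the sets $\bigcup_d(\{d\}\times y_d)$ form a $\Delta$-system. By Lemma \ref{Lem:Seeds}, there are at most $\kappa^{++}$ possible restrictions to the indices coming from the root. Two conditions with the same restriction have their coordinatewise union as a common extension. So $\ro$ is $\kappa^{+3}$-c.c. Closure is Lemma \ref{Lem:Closure}, and $B_0$ consists of $\lambda^+$ distinct functions from $\kappa^+$ to $\kappa$.
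\end{proof}

\subsection{The Shift of the Generic Filter}\label{Sub:Shift}

For $p\in\ro$ let $p^+=\la p_{d+1}\mid d<\omega\ra$. By \eqref{Eq:Faces}, the equations for the faces $t^+$ say that $p^+\in j(\ro)$. The equations for the faces $k\mapsto k+1$ say that
\begin{equation}\label{Eq:Shift}
p_{d+1}\uhr u[X_d]=j(p_d).
\end{equation}
In particular $p^+\geq j(p)$. Note that $u[X_d]$ is the set of indices in $X_{d+1}$ whose support omits $0$.

We analyze $j(\ro)$ as the image of $u(\ro)$ under $j_E$. The conditions of $u(\ro)$ are the sequences $r=\la r_d\mid d<\omega\ra$ such that $r_d\in e_d(\qo_{d+1})$ and
\[ r_d\uhr\varphi_{t^+}[X_{c+1}]=\varphi_{t^+}(\eps_t(r_c))\quad\text{for every face } t:c\to d. \]
Define $\rho(r)$ by $u(\rho(r)_d)=r_d\uhr u[X_d]$. Since $\varphi_{t^+}\circ u=u\circ\varphi_t$, we have $\rho(r)\in\ro$. In this notation, \eqref{Eq:Shift} reads $j_E(\rho)(p^+)=j_E(p)$.

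If $q\geq\rho(r)$, we define $r\vee q\geq r$ as follows. It has the height and ledger of $q$. Its $d$-th coordinate agrees with $u(q_d)$ on $u[X_d]$, and elsewhere it is $r_d$ padded with zeros. Requirement 3 holds by the remark on padding. The face equations hold because $\varphi_{t^+}(\xi)\in u[X_d]$ exactly when $\xi\in u[X_c]$. So $r\vee q\in u(\ro)$ and $\rho(r\vee q)=q$.

\begin{proposition}\label{Prop:Shift}
For every dense open $D\subseteq j(\ro)$ in the target of $j$ and every $p\in\ro$, there is $q\geq p$ with $q^+\in D$.
\end{proposition}
\begin{proof}
Choose a seed $a_0$ such that $p^+=j_E(g_0)(a_0)$ and $D=j_E(\la D_\gamma\mid\gamma<\kappa\ra)(a_0)$, where $g_0:\kappa\to u(\ro)$ and each $D_\gamma$ is dense open in $u(\ro)$. Let $S$ be the set of all functions $x:\alpha\to\alpha^{++}$, where $\alpha<\kappa$ is an infinite cardinal. Every function from $\kappa$ to $\kappa^{++}$ belongs to $j_E(S)$.

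By recursion on $\beta<\kappa$ we choose seeds $a_\beta$, conditions $q^\beta\in\ro$, and functions $r^\beta:S\to u(\ro)$ such that
\begin{enumerate}[label=(\alph*)]
\item the conditions $q^\beta$ are increasing, with strictly increasing heights;
\item for each $x\in S$ the conditions $r^\beta(x)$ are increasing, and $\rho(r^\beta(x))=q^\beta$;
\item $j_E(r^\beta)(y)=(q^\beta)^+$ for every $y:\kappa\to\kappa^{++}$ that extends $\la a_\gamma\mid\gamma\leq\beta\ra$;
\item if $\dom x=\beta$, then $r^{\beta+1}(x)\in D_{x(0)}$.
\end{enumerate}

Let $q^0=p$. Let $r^0(x)=g_0(x(0))$ if $\rho(g_0(x(0)))=p$, and $r^0(x)=u(p)$ otherwise.

At a limit $\beta$, take coordinatewise unions. Use one top ledger entry that is large enough for $q^\beta$ and for all $\kappa$ many conditions $r^\beta(x)$. This is possible by Lemma \ref{Lem:Closure} and its image under $u$. Let $a_\beta$ be arbitrary. Clause (c) is preserved since $j_E$ commutes with unions of length $\beta$.

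For the successor step, go through the fewer than $\kappa$ many $x\in S$ with domain $\beta$, while building an increasing sequence in $\ro$ above $q^\beta$. If $q'$ is the current condition, choose $r'(x)\geq r^\beta(x)\vee q'$ in $D_{x(0)}$, and replace $q'$ by $\rho(r'(x))$. Take upper bounds at limits. At the end, let $q^{\beta+1}$ be an upper bound of greater height. For all other $x$, let $r'(x)=r^\beta(x)$.

Now write $(q^{\beta+1})^+=j_E(g)(a_{\beta+1})$ with $g:\kappa\to u(\ro)$. Let $r^{\beta+1}(x)=g(x(\beta+1))$ if this is defined, extends $r'(x)$, and is mapped by $\rho$ to $q^{\beta+1}$. Otherwise let $r^{\beta+1}(x)=r'(x)\vee q^{\beta+1}$. For $y$ as in (c) the first case applies, by \eqref{Eq:Shift} and because
\[ (q^{\beta+1})^+\geq(q^\beta)^+=j_E(r')(y). \]
This completes the recursion.

We now diagonalize. Let $r(x)=r^{\dom x+1}(x)$, and let
\[ r^*=j_E(r)(\la a_\beta\mid\beta<\kappa\ra). \]
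By (d), $r^*\in D$. By (b) and (c), $r^*\geq(q^\beta)^+$ for all $\beta<\kappa$, and
\begin{equation}\label{Eq:Diagonal}
j_E(\rho)(r^*)=j_E(\la q^\beta\mid\beta<\kappa\ra)(\kappa+1).
\end{equation}

Let $\delta$ be the supremum of the heights of the $q^\beta$, so $\cf(\delta)=\kappa$. Let $q_0$ be the union of the $q^\beta_0$, with top ledger entry $\emptyset$. By \eqref{Eq:Diagonal}, the height of $r^*$ is below $j_E(\delta)$, and its ledger is an initial segment of the ledger of $j(q_0)$. Let the full part of $q_{d+1}$ be the restriction of the family of $r^*_d$ to $I_{d+1}$, padded with zeros to length $e_{d+1}(\delta)$. Define the rest of $q$ by Remark \ref{Rmk:Full}.

We show by induction on $d$ that $q_d$ extends every $q_d^\beta$, and that $q_{d+1}$ extends $r^*_d$. The first statement is clear for $d=0$. Assume it for $d$.
\begin{itemize}
\item An index of $X_{d+1}$ whose support contains $0$ lies in $\varphi_{t^+}[I_{c+1}]$ for some face $t:c\to d$. On this set, $r^*_d$ is given by $\pi_{t^+}(r^*_c\uhr I_{c+1})$, and $q_{d+1}$ is given by the image of its padding.
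\item On the remaining set $u[X_d]$, $q_{d+1}$ is $u(j_E(q_d))$. By elementarity, $j_E(q_d)$ extends $j_E(\la q^\beta_d\mid\beta<\kappa\ra)(\kappa+1)$. By \eqref{Eq:Diagonal}, $q_{d+1}$ extends $r^*_d$ on this set too.
\end{itemize}
So $q_{d+1}$ extends $r_d^*$, and hence it extends every $q^\beta_{d+1}$.

At a full index of $q_{d+1}$, the requirements of Definition \ref{Def:Q} up to the height of $r_d^*$ are inherited from $r^*_d$. Above that height the sequence is zero. So $q\in\ro$, $q\geq p$, and $q^+\geq r^*$.
\end{proof}

\begin{lemma}\label{Lem:B2}
$\ro$ satisfies B2, with a lift $j^*$ such that $j^*(B_d)=B_{d+1}$ for every $d$.
\end{lemma}
\begin{proof}
By Proposition \ref{Prop:Shift}, the directed set $\{p^+\mid p\in G\}$ generates a generic filter on $j(\ro)$. This filter contains $j[G]$, so it determines a lift $j^*$, and $j^*(B_d)=B_{d+1}$.

Every element of the target has the form $j^*(f)(a,\lambda)$ for some seed $a$. The index $\lambda\in X_1$ is full. By density, for every seed $a$ there is $\delta<\kappa^+$ such that $B_1(\lambda)(j(\delta))$ is a mark by $a$. Since $B_1=j^*(B_0)$, the seed $a$ is definable from $j^*(B_0)$, $j(\delta)$ and $\lambda$. So $\lambda$ alone generates the target.
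\end{proof}

\subsection{Threads}\label{Sub:Threads}

\begin{definition}
Let $e$ be a short iteration. An \emph{$e$-thread} is a quadruple $z=(\ell,b,b',b'')\in V[G]$, where $\ell\subseteq\omega$ and $b,b',b''$ are functions from $e(\kappa^+)$ to $e(\kappa)$, such that
\begin{enumerate}
\item $b$ is active at $e(\kappa^+)$;
\item if $\delta<\kappa^+$ has cofinality $\omega$ and $b$ is active at $e(\delta)$, then $z\uhr e(\delta)\in e(A_G(\delta))$.
\end{enumerate}
\end{definition}

Every record of $B(e)$ is an $e$-thread. The next proposition shows that there are no others.

\begin{proposition}\label{Prop:Threads}
Every $e$-thread in $V[G]$ is a record of $B(e)$.
\end{proposition}
\begin{proof}
Suppose that $p$ forces that $\dot z=(\dot\ell,\dot b,\dot b',\dot b'')$ is a counterexample. Let $v$ be the set of $E$-steps of $e$, and let $n=|v|$. The proper initial segments of $\dot z$ have size at most $\kappa^{++}$ and belong to $V$, because by 1 and 2 they are restrictions of elements of $M_e$. So they can be decided.

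We build an increasing sequence $\la p^l\mid l<\omega\ra$ of normal conditions above $p$, with heights $\delta_l$ and associated sets $y^l_d$. We also choose seeds $a_l$, large enough for Lemma \ref{Lem:Realization}. Write $\vec a_{l,d}$ and $\vec a_{l,w}$ for the tuples associated with $a_l$. We arrange the following.
\begin{enumerate}[label=(\roman*)]
\item $p^l_d=e_d(f_{l,d})(\vec a_{l,d})$ for every $d$, where $f_{l,d}:\kappa^d\to\qo_d$.
\item $p^{l+1}$ extends the marking of $p^l$ by $a_l$.
\item $p^{l+1}$ decides $\dot z\uhr(e(\delta_l)+1)$, and forces that $\dot b$ has a nonzero value in $[e(\delta_l),e(\delta_{l+1}))$.
\item If some $\xi\in e(y^l_n)$ has the mark $\dot b(e(\delta_l))$ at $e(\delta_l)$ in $\eps_v(p^{l+1}_n)$, then $p^{l+1}$ forces that $\dot z$ and the record of $\xi$ in $B(e)$ have different restrictions to $e(\delta_{l+1})$.
\end{enumerate}
Clause (i) is possible by Lemma \ref{Lem:Seeds}. In (iv) there is at most one such $\xi$, since distinct indices receive distinct marks. We can therefore extend to decide a place where the two quadruples differ.

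Let $\delta=\sup_l\delta_l$, and let $z=(\ell,b,b',b'')$ be the value decided for $\dot z\uhr e(\delta)$. By (iii), $b$ is active at $e(\delta)$. We will find a ledger entry $Y$ at $\delta$ that makes the union of the $p^l$ a condition, and such that $z\notin e(Y)$. This condition forces that $\dot z$ is not an $e$-thread, which is a contradiction.

For all $l$ and $d$ choose $Z_{l,d}\in E_{a_l}^d$ as follows. Suppose that $b(e(\delta_l))$ codes a tuple $x^\frown\la\gamma\ra$ with $x\in e(\kappa)^d$, and that $x$ is not of the form $\vec a_{l,w}$. Then use Lemma \ref{Lem:Realization} to ensure that $x\notin e(Z_{l,d})$. In all other cases let $Z_{l,d}=\kappa^d$.

Let $Y$ be the set of records obtained in the following way. Take $d,k<\omega$, an index $\xi\in y^k_d\cap I_d$, and points $x_l\in Z_{l,d}$ for $l\geq k$, such that
\begin{itemize}
\item the conditions $f_{l,d}(x_l)$, for $l\geq k$, are increasing, have heights $\delta_l$, and have $\xi$ in the domains of their families;
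\item in the union of their families, the value of $\xi$ at $\delta_l$ codes a tuple of the form $x_l{}^\frown\la\gamma\ra$, for every $l\geq k$.
\end{itemize}
Put the record of $\xi$ in this union into $Y$. Since $\kappa^\omega=\kappa$, we have $Y\in H_{\kappa^+}$.

By (i) and (ii), the record of each full index in $\bigcup_lp^l_d$ belongs to $e_d(Y)$, as witnessed by $x_l=\vec a_{l,d}$. So by Remark \ref{Rmk:Full}, $Y$ is an admissible ledger entry.

Suppose that $z\in e(Y)$, with witnesses $d$, $k$, $\xi$ and $\la x_l\mid l\geq k\ra$. For $l\geq k$, the value $b(e(\delta_l))$ codes a tuple beginning with $x_l$, and $x_l\in e(Z_{l,d})$. Hence $x_l=\vec a_{l,w_l}$ for some $w_l\subseteq v$ of size $d$. Some $w$ equals $w_l$ for infinitely many $l$, and for these $l$,
\[ e(f_{l,d})(x_l)=\eps_w(p_d^l). \]
So $z$ is the record of $\xi$ in $\bigcup_l\eps_w(p^l_d)$. Let $t$ list the positions of $w$ in $v$. By \eqref{Eq:Restrict}, $z$ is the record of $\varphi_t(\xi)\in e(y^k_n)$ in $\bigcup_l\eps_v(p^l_n)$. In particular, the mark of $\varphi_t(\xi)$ at $e(\delta_k)$ is $b(e(\delta_k))$. This contradicts (iv) at stage $k$.
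\end{proof}

\subsection{The Classification of Lifts}\label{Sub:Lifts}

If $e$ is a short iteration, then $e\circ e_d$ is the short iteration that follows $e$ by $d$ further $E$-steps. Let $L_d$ be the set of these last $d$ steps. Note that $\eps_{L_d}=e\uhr M_d$. We first compute the images of the generic families under the intended lifts.

\begin{lemma}\label{Lem:Intended}
$e^*_w(B_d)=B(e\circ e_d,\,w\cup L_d)$ for all $e$, $w$ and $d$.
\end{lemma}
\begin{proof}
We argue by induction on the length of $e$, for all $d$ simultaneously. The statement is trivial for the empty iteration. Let $e=j_F\circ\bar e$ have last step $s$, and let $k=\bar e^*_{w\setminus\{s\}}$.

If $s\in w$, then $e\circ e_d=\bar e\circ e_{d+1}$. By Lemma \ref{Lem:B2},
\[ e^*_w(B_d)=k(j^*)(k(B_d))=k(B_{d+1}), \]
and the induction hypothesis applies.

If $s\notin w$, then $j_F$ carries the seeds of $w\cup L_d$ in $\bar e\circ e_d$ to those in $e\circ e_d$. It therefore carries the conditions whose union is $k(B_d)$ to the conditions whose union is $B(e\circ e_d,w\cup L_d)$. So $e^*_w(B_d)$ extends the latter family. The two families have the same domain and their sequences have the same length, so they are equal.
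\end{proof}

\begin{proposition}\label{Prop:B3}
$\ro$ satisfies B3.
\end{proposition}
\begin{proof}
Let $i$ be a lift of $e\circ u_m$, and let $n$ be the number of $E$-steps of $e$. Since $e\circ u_m$ is continuous at $\kappa^+$, we have $i(A_G)=\bigcup_{\delta<\kappa^+}e(A_G\uhr\delta)$. This is the same for all lifts of $e\circ u_m$.

Fix $d$, and let $e'=e\circ e_d$. The family $i(B_d)$ has domain $X_{m+d}$ and labels $e'(\tau_{m+d})$. Its sequences have length $e'(\kappa^+)$ and are active there. By elementarity, it satisfies requirement 3 of Definition \ref{Def:Q} with respect to the ledger $\bigcup_\delta e'(A_G\uhr\delta)$. So each of its records is an $e'$-thread.

By Proposition \ref{Prop:Threads} and the injectivity of $B(e')$, there is a unique map
\[ \sigma:X_{m+d}\to X_{n+d} \]
such that the record of $\xi$ in $i(B_d)$ is the record of $\sigma(\xi)$ in $B(e')$. A record includes the label, and the sequences at both coordinates. So $\sigma$ satisfies clauses 1 and 2 of Lemma \ref{Lem:Labels}.

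For $p\in G$ we have $i(p_d)=u_m(\eps_{L_d}(p_d))$. Hence, for $\xi\in X_d$,
\[ i(B_d)(u_m(\xi))=B(e',L_d)(\xi)=B(e')(u_n(\xi)), \]
where the second equality is \eqref{Eq:Restrict}. This is clause 3.

By Lemma \ref{Lem:Labels}, $\sigma$ is the restriction of $\varphi_t$ for a face $t$ with $t(m+k)=n+k$ for $k<d$. Let $w_d$ be the set of $E$-steps of $e$ in positions $t(0),\dots,t(m-1)$. By \eqref{Eq:Restrict} and Lemma \ref{Lem:Intended},
\[ i(B_d)=B(e',\,w_d\cup L_d)=e^*_{w_d}(B_d). \]

There is a set $w$ such that $J=\{d\mid w_d=w\}$ is infinite. We claim that $G$ is the set of $p\in\ro$ whose ledger is contained in $A_G$ and such that the family of $p_d$ agrees with $B_d$ for all $d\in J$. Indeed, given such a $p$, take $q\in G$ of greater height, whose domains include those of $p$. Then $q_d\geq p_d$ for $d\in J$. The face equations give $q_c\geq p_c$ for all $c$, so $p\in G$. The other inclusion is clear.

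Thus $G$ is definable from $\ro$, $A_G$ and $\la B_d\mid d\in J\ra$. The embeddings $i$ and $e^*_w$ agree on these parameters. Their targets are generic extensions of the same ground, and the definition is absolute to both. So $i(G)=e^*_w(G)$, and $i=e^*_w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Let $V$ be the model of Fact \ref{Fact:Ground}, and let $\ro$ be the poset of Definition \ref{Def:R}. By Lemma \ref{Lem:B1}, Lemma \ref{Lem:B2} and Proposition \ref{Prop:B3}, $\ro$ satisfies the isolation blueprint. By Theorem \ref{Thm:Blueprint}, a generic extension by $\ro$ satisfies UA and clauses 1--4. There $\lambda$ is a Fr\'echet limit cardinal which is not a limit of Fr\'echet cardinals. It is not measurable, since $\lambda<2^{\kappa^+}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG}
Tom Benhamou and Gabriel Goldberg.
\newblock The Galvin property under the Ultrapower Axiom.
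\newblock {\em Canadian Journal of Mathematics}.

\bibitem{BNK}
Omer Ben-Neria and Eyal Kaplan.
\newblock A Kunen-like model with a critical failure of the Continuum Hypothesis.
\newblock arXiv:2412.05493, 2024.

\bibitem{Cummings}
James Cummings.
\newblock Iterated forcing and elementary embeddings.
\newblock In {\em Handbook of Set Theory}. Springer, 2010.

\bibitem{FM}
Sy-David Friedman and Menachem Magidor.
\newblock The number of normal measures.
\newblock {\em J. Symbolic Logic}, 74(3):1069--1080, 2009.

\bibitem{Gitik}
Moti Gitik.
\newblock On $\sigma$-complete uniform ultrafilters.
\newblock Preprint.

\bibitem{Frechet}
Gabriel Goldberg.
\newblock Fr\'echet cardinals.
\newblock arXiv:1810.05035, 2018.

\bibitem{GCH}
Gabriel Goldberg.
\newblock The Ultrapower Axiom implies GCH above a supercompact cardinal.
\newblock arXiv:1810.05036, 2018.

\bibitem{UA}
Gabriel Goldberg.
\newblock {\em The Ultrapower Axiom}.
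\newblock De Gruyter, 2022.

\bibitem{Jech}
Thomas Jech.
\newblock Trees.
\newblock {\em J. Symbolic Logic}, 36(1):1--14, 1971.

\bibitem{Kaplan}
Eyal Kaplan.
\newblock Preserving the Ultrapower Axiom by forcing over nonoverlapping extender models.
\newblock arXiv:2609.06803, 2026.

\bibitem{Kunen}
Kenneth Kunen.
\newblock Some applications of iterated ultrapowers in set theory.
\newblock {\em Ann. Math. Logic}, 1:179--227, 1970.

\bibitem{Mitchell}
William J. Mitchell.
\newblock Beginning inner model theory.
\newblock In {\em Handbook of Set Theory}. Springer, 2010.

\bibitem{Schindler}
Ralf Schindler.
\newblock Iterates of the core model.
\newblock {\em J. Symbolic Logic}, 71(1):241--251, 2006.

\bibitem{Schlutzenberg}
Farmer Schlutzenberg.
\newblock {\em Measures in Mice}.
\newblock PhD thesis, University of California, Berkeley, 2007.

\bibitem{Silver}
Jack Silver.
\newblock Indecomposable ultrafilters and $0^\#$.
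\newblock In {\em Proceedings of the Tarski Symposium}. American Mathematical Society, 1974.

\bibitem{Zeman}
Martin Zeman.
\newblock {\em Inner Models and Large Cardinals}.
\newblock De Gruyter, 2002.

\end{thebibliography}

\end{document}
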